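# A short proof of Constantin's bounds on the Eulerian–Lagrangian displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin proved that the diffusive Lagrangian displacement of a periodic three-dimensional Navier–Stokes flow, and its first two derivatives, obey bounds that depend only on the energy balance. We give a short self-contained proof with explicit constants, valid for every Leray–Hopf solution. The hard step is the bound on $\int_0^t\|u\|_\infty\,ds$. We obtain it by integrating the equation of each Fourier mode and applying $2xy\le x^2+y^2$. The proof uses no Sobolev or interpolation inequality, no enstrophy estimate and no Littlewood–Paley theory.

## 1. The theorem

Fix $L,\nu,t>0$ and work on $\mathbb T=(\mathbb R/L\mathbb Z)^3$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the unnormalized $L^2(\mathbb T)$ norm and inner product. Vectors and tensors carry Euclidean norms, and repeated coordinate indices are summed. The *energy class* is $C_w([0,t];L^2)\cap L^2(0,t;H^1)$.

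Let $f\in L^2((0,t)\times\mathbb T)$ have zero spatial mean. A *weak solution* is a divergence-free field $u$ in the energy class that solves, in distributions,

$$\partial_su+u\cdot\nabla u-\nu\Delta u+\nabla \Pi=f,\qquad u(0)=u_0 .$$

It is *Leray–Hopf* if also

$$\|u(s)\|^2+2\nu\int_0^s\|\nabla u\|^2\le\|u_0\|^2+2\int_0^s(f,u),\qquad 0\le s\le t. \tag{1}$$

For a divergence-free $u$, put $\Gamma=\partial_s+u\cdot\nabla-\nu\Delta$. The *displacement* $\ell$ and the *back-to-labels map* $A$ are defined by

$$\Gamma\ell=-u,\qquad \ell(0)=0,\qquad A=x+\ell. \tag{2}$$

We use the constants of [1]:

$$k_0=2\|u_0\|^2+3t\int_0^t\|f\|^2,\qquad k_1=\|u_0\|^2+\frac1\nu\int_0^t\|(-\Delta)^{-1/2}f\|^2,\qquad K_0=\min(k_0,k_1),$$

$$E_0=\frac{\|u_0\|^2}{2L^3},\qquad \epsilon_B=\frac1{\nu tL^3}\int_0^t\|(-\Delta)^{-1/2}f\|^2,\qquad B=4E_0+t\epsilon_B .$$

Thus $\|u_0\|^2\le K_0\le L^3B$. For $\delta_0\ge0$, the *pair dispersion* is

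$$\langle\delta_t^2\rangle=L^{-6}\iint_{\{x,y\in[0,L]^3:\ |A(x,t)-A(y,t)|\le\delta_0\}}|x-y|^2\,dx\,dy .$$

**Theorem.**

**(I)** *Every mean-zero Leray–Hopf solution satisfies*

$$\sup_{s\le t}\Big(\|u(s)\|^2+\nu\int_0^s\|\nabla u\|^2\Big)\le K_0,\qquad \int_0^t\|u\|_\infty\le K_\infty, \tag{3}$$

*with*

$$K_\infty=\frac{5K_0}{\nu^2}+\sqrt{\nu t}+\frac t{\nu^2}\int_0^t\|f\|^2 .$$

**(II)** *Let $u$ be any divergence-free periodic field satisfying (3) for some number $K_\infty$. Let $\ell$ solve (2) in the energy class. Then*

$$\sup_{s\le t}\|\ell(s)\|_\infty\le\int_0^t\|u\|_\infty\le K_\infty, \tag{a}$$

$$\frac{\|\ell(t)\|^2}{L^3}\le Bt^2,\qquad \frac1{L^3t}\int_0^t\|\nabla\ell\|^2\le\frac{Bt}{2\nu}, \tag{b}$$

$$\frac1{L^3}\Big(\|\nabla\ell(t)\|^2+\nu\int_0^t\|\Delta\ell\|^2\Big)\le2\Big(\frac{Bt}\nu+\frac{K_\infty^2B}{\nu^2}\Big), \tag{c}$$

$$\langle\delta_t^2\rangle\le3\delta_0^2+12E_0t^2+3\epsilon_Bt^3. \tag{d}$$

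Part (I) together with (a)–(c) is the main theorem of [1], Theorem 1, including the velocity bounds on which it rests. Its unspecified constants are replaced by $5$ and $2$. Estimate (d) is Theorem 2 of [1], with the coefficients $24$ and $6$ halved.

The mean-zero normalization is also used in [1, Appendix A]. Section 5 shows that it is necessary for the sup-norm bounds, and that (b)–(d) hold without it.

## 2. Previous proofs and what is new

The displacement bounds are due to Constantin [1]. Their main input, $u\in L^1_tL^\infty_x$, goes back to Foias, Guillopé and Temam [3] and is also attributed to Tartar. There are two established routes to it.

* **The enstrophy route** ([3], [1, Appendix A], [2]). Derive the nonlinear differential inequality for $\|\nabla u\|^2$ and divide it by $(\gamma^2+\|\nabla u\|^2)^2$. Integrate, apply the inequalities of Agmon and Hölder, and choose $\gamma$. This computation involves $\Delta u$, so weak solutions need a further approximation or regularity argument.
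* **The Duhamel route** (Tao [4, Proposition 9.1], on $\mathbb R^3$). Integrate Duhamel's formula in time, so that the heat flow gains two derivatives. Control the nonlinearity by a Littlewood–Paley decomposition, Bernstein's inequalities and a Schur-type summation over frequency interactions.

I take the time integration of Duhamel's formula from the second route. The simplification is to apply it to the moduli of single Fourier coefficients. The whole nonlinear estimate then becomes

$$\sum_{p+q\ne0}\frac{|\hat u_p|\,|\hat u_q|}{|p+q|}\le4\|\nabla u\|^2 .$$

This is a lattice form of Hardy's inequality. We prove it in a few lines by the classical weighted argument of Schur.

| Step | Earlier proofs | This proof |
|---|---|---|
| $\int\Vert u\Vert_\infty$ | Enstrophy inequality, division trick and Agmon; or Littlewood–Paley theory | One linear ODE per mode and two radial integrals |
| Weak solutions in (I) | An extra argument on the enstrophy route | Covered directly |
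| (a) | $L^{2m}$ estimates with $m\to\infty$ | Maximum principle |
| (c) | Hölder and an $L^4$ Gagliardo–Nirenberg inequality | One more integration by parts |

What is new, to my knowledge, is this proof and its explicit constants, which do not depend on $L$. The individual devices are classical. The energy estimates are essentially those of [1], where the maximum principle is also stated.

I do not claim as new that $\int\sum_k|\hat u_k|$ is finite, since the enstrophy route also gives this. Lerner [6] proves a stationary analogue by interpolation. Biryuk and Craig [5] give other mode-by-mode estimates for weak solutions.

The only PDE facts used without proof concern linear advection–diffusion equations with smooth coefficients and data: they have smooth solutions and obey the maximum principle.

## 3. Proof of (I)

Let $\Lambda=\frac{2\pi}L\mathbb Z^3\setminus\{0\}$. All frequencies $k,p,q$ range over $\Lambda$. A mean-zero function $g=\sum_k\hat g_ke^{ik\cdot x}$ has $\|g\|^2=L^3\sum_k|\hat g_k|^2$. Put

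$$m_k=\min\Big(t,\frac1{\nu|k|^2}\Big).$$

**Lemma.** *For every $p\in\Lambda$,*

$$\sum_km_k^2\le\frac{4L^3\sqrt{\nu t}}{9\nu^2},\qquad\qquad \sum_{q\ne-p}\frac1{|q|^{5/2}|p+q|}\le\frac{4L^3}{|p|^{1/2}}. \tag{4}$$

*Proof.* With $n=\lfloor Lr/2\pi\rfloor$, the ball $|k|\le r$ contains at most $(2n+1)^3-1\le26n^3\le L^3r^3/9$ points of $\Lambda$. Decomposing a nonincreasing function $\phi\ge0$ into its level sets therefore gives

$$\sum_k\phi(|k|)\le\frac{L^3}3\int_0^\infty\phi(r)\,r^2\,dr .$$

For $\phi(r)=\min(t,1/(\nu r^2))^2$ the integral equals $\frac43\nu^{-2}\sqrt{\nu t}$. This proves the first bound.

For the second, take $\phi(r)=r^{-5/2}/\max(r,|p|/2)$, for which the integral equals $4\sqrt2\,|p|^{-1/2}$. Let $r\le R$ be the two numbers $|q|$ and $|p+q|$. Then $R\ge|p|/2$, so the summand is at most

$$r^{-5/2}R^{-1}\le\phi(r)\le\phi(|q|)+\phi(|p+q|).$$

Hence the sum is at most $\frac{8\sqrt2}3L^3|p|^{-1/2}$, and $\frac{8\sqrt2}3<4$. ∎

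**Proposition.** *Put $M=\|u_0\|+\int_0^t\|f\|$. Every mean-zero weak solution, whether or not it satisfies (1), obeys*

$$\int_0^t\|u\|_\infty\le\int_0^t\sum_k|\hat u_k|\le\frac{2M(\nu t)^{1/4}}{3\nu}+\frac4\nu\int_0^t\|\nabla u\|^2 . \tag{5}$$

*Proof.* Let $a_k=|\hat u_k|$, and let $P_k$ be the orthogonal projection onto $k^\perp$. Testing the equation against divergence-free Fourier modes shows that $\hat u_k$ is absolutely continuous and

$$\hat u_k'+\nu|k|^2\hat u_k=P_k\Big(\hat f_k-i\sum_{p+q=k}(k\cdot\hat u_p)\,\hat u_q\Big).$$

The series converges absolutely because $u(s)\in L^2$. Solve this ODE by variation of constants, take moduli, and integrate over $(0,t)$. Since $\int_0^te^{-\nu|k|^2s}ds\le m_k$ and $|k|m_k\le1/(\nu|k|)$, we get

$$\int_0^ta_k\le m_k\Big(a_k(0)+\int_0^t|\hat f_k|\Big)+\frac1\nu\int_0^t\sum_{p+q=k}\frac{a_pa_q}{|p+q|}.$$

Now sum over $k$. All terms are nonnegative, so sums and integrals may be interchanged.

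By Cauchy–Schwarz and (4), the first term on the right contributes at most

$$\Big(\sum_km_k^2\Big)^{1/2}L^{-3/2}M\le\frac{2M(\nu t)^{1/4}}{3\nu}.$$

For the second term, use

$$2a_pa_q\le a_p^2\,\frac{|p|^{5/2}}{|q|^{5/2}}+a_q^2\,\frac{|q|^{5/2}}{|p|^{5/2}} .$$

By symmetry in $p,q$ and by (4),

$$\sum_{p+q\ne0}\frac{a_pa_q}{|p+q|}\le\sum_p|p|^{5/2}a_p^2\sum_{q\ne-p}\frac1{|q|^{5/2}|p+q|}\le4L^3\sum_p|p|^2a_p^2=4\|\nabla u\|^2 .$$

This proves (5). ∎

It remains to insert the energy bound. We use the following elementary fact here and again in Section 4. Let $c\ge0$, and let $X,D,g\ge0$ be functions on $[0,t]$, with $X$ bounded and $g$ integrable. Then

$$X(s)^2+D(s)\le c^2+2\int_0^sgX\ \text{ for all }s\quad\Longrightarrow\quad X(s)^2+D(s)\le\Big(c+\int_0^sg\Big)^2. \tag{6}$$

Indeed, $y=c^2+2\int_0^sgX$ satisfies $y'\le2g\sqrt y$. So $(\sqrt{y+\varepsilon})'\le g$ for every $\varepsilon>0$. Integrate and let $\varepsilon\to0$.

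By (6), the left side of (1) is at most

$$M^2\le2\|u_0\|^2+2t\int_0^t\|f\|^2\le k_0 .$$

Inserting instead $2(f,u)\le\nu\|\nabla u\|^2+\nu^{-1}\|(-\Delta)^{-1/2}f\|^2$ in (1) gives $\|u(s)\|^2+\nu\int_0^s\|\nabla u\|^2\le k_1$. This proves the first half of (3). Then (5) gives

$$\int_0^t\|u\|_\infty\le\frac13\Big(\frac{M^2}{\nu^2}+\sqrt{\nu t}\Big)+\frac{4K_0}{\nu^2}\le K_\infty,$$

because $M^2\le2K_0+2t\int_0^t\|f\|^2$. This proves (I). ∎

## 4. Proof of (II)

We use (3) only through the three separate bounds

$$\sup_{s\le t}\|u(s)\|^2\le K_0,\qquad\nu\int_0^t\|\nabla u\|^2\le K_0,\qquad\int_0^t\|u\|_\infty\le K_\infty. \tag{7}$$

Suppose first that $u$ and $\ell$ are smooth.

**Proof of (a).** For a unit vector $e$, the function $\theta=e\cdot\ell-\int_0^s\|u\|_\infty$ satisfies $\Gamma\theta\le0$ and $\theta(0)=0$. By the maximum principle, $\theta\le0$.

**Proof of (b).** Multiplying (2) by $\ell$ and integrating gives

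$$\|\ell(s)\|^2+2\nu\int_0^s\|\nabla\ell\|^2\le2\int_0^s\|u\|\,\|\ell\|.$$

By (6), the left side at $s=t$ is at most $(\int_0^t\|u\|)^2\le K_0t^2\le L^3Bt^2$. This gives both inequalities.

**Proof of (c).** Integrate by parts twice, using $\operatorname{div}u=0$ each time:

$$(u\cdot\nabla\ell,\Delta\ell)=-\int\partial_iu_j\;\partial_j\ell\cdot\partial_i\ell=\int\partial_iu_j\;\ell\cdot\partial_i\partial_j\ell . \tag{8}$$

On the torus $\|\nabla^2\ell\|=\|\Delta\ell\|$. So by (a), the last integral is at most $K_\infty\|\nabla u\|\,\|\Delta\ell\|$. Multiplying (2) by $-\Delta\ell$ therefore gives

$$\begin{aligned}\frac12\frac d{ds}\|\nabla\ell\|^2+\nu\|\Delta\ell\|^2&\le\big(\|u\|+K_\infty\|\nabla u\|\big)\|\Delta\ell\|\\&\le\frac\nu2\|\Delta\ell\|^2+\frac{\|u\|^2+K_\infty^2\|\nabla u\|^2}\nu .\end{aligned}$$

Integrate in time and use (7) and $K_0\le L^3B$.

**Nonsmooth velocities.** The computations in [1] treat $u$ and $\ell$ as smooth. The following standard duality argument removes that restriction; see [7] for the general theory.

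Extend $u$ by zero outside $[0,t]$ and mollify it in space and time with nonnegative kernels. The resulting fields $u^n$ are smooth and divergence-free, and converge to $u$ in $L^2_{s,x}$. Mollification increases none of the three norms in (7). So the smooth displacements $\ell^n$ of $u^n$ satisfy (a)–(c) with the bounds belonging to $u$.

Since $\nabla\ell\in L^2_{s,x}$,

$$(\partial_s+u^n\cdot\nabla-\nu\Delta)(\ell-\ell^n)=r^n:=(u^n-u)+(u^n-u)\cdot\nabla\ell\longrightarrow0\quad\text{in }L^1_{s,x}.$$

Given $\tau\le t$ and a smooth field $\psi$, test this equation against the smooth solution of the backward problem

$$\partial_s\varphi+u^n\cdot\nabla\varphi+\nu\Delta\varphi=0,\qquad\varphi(\tau)=\psi .$$

The maximum principle gives $|\varphi|\le\|\psi\|_\infty$, so

$$\big|(\ell(\tau)-\ell^n(\tau),\psi)\big|=\Big|\int_0^\tau(r^n,\varphi)\Big|\le\|r^n\|_{L^1_{s,x}}\|\psi\|_\infty .$$

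Hence $\ell^n(\tau)\to\ell(\tau)$ in $L^1$ for every $\tau$. Lower semicontinuity of the norms and Fatou's lemma give (a)–(c) for $\ell$.

**Proof of (d).** On the domain of integration, $|x-y|\le\delta_0+|\ell(x,t)-\ell(y,t)|$. Therefore

$$|x-y|^2\le3\delta_0^2+\tfrac32|\ell(x,t)-\ell(y,t)|^2 .$$

Let a bar denote the spatial mean. By (b),

$$L^{-6}\iint_{\mathbb T\times\mathbb T}|\ell(x,t)-\ell(y,t)|^2\,dx\,dy=2L^{-3}\|\ell(t)\|^2-2|\bar\ell(t)|^2\le2Bt^2 .$$

So $\langle\delta_t^2\rangle\le3\delta_0^2+3Bt^2$, which is (d). ∎

## 5. Two complements

Neither of these is needed for the theorem.

**Nonzero mean.** The constant solution $u\equiv U\neq0$, with $f=0$, has $\ell=-sU$. Its displacement grows linearly in time, while the $K_\infty$ of (I) grows like $\sqrt t$. So the sup-norm bounds require a normalization of the mean.

Nothing else does. Let $u$ be a Leray–Hopf solution with arbitrary mean $\bar u$, which is constant in time. The proof of the first half of (3) is unchanged. Applying the Proposition to the mean-zero solution $u(x+s\bar u,s)-\bar u$, whose force is a translate of $f$, gives $\int_0^t\|u-\bar u\|_\infty\le K_\infty$.

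Since $\Gamma(\ell-\bar\ell)=-(u-\bar u)$, the proof of (a) gives $\|\ell-\bar\ell\|_\infty\le K_\infty$. In (8), the undifferentiated $\ell$ may be replaced by $\ell-\bar\ell$. Thus (b)–(d) hold for every Leray–Hopf solution, with the same constants.

**The Eulerian–Lagrangian form of the equations.** For completeness, here is the identity behind [1, Propositions 1 and 3]; I claim no novelty for it. Define $(\mathcal Lw)_i=\Gamma w_i+w_j\partial_iu_j$. Then

$$\mathcal L\nabla\phi=\nabla\Gamma\phi,\qquad\mathcal Lu=\Gamma u+\nabla\tfrac12|u|^2 .$$

Suppose that smooth fields satisfy $u+\nabla n=v_m\nabla A^m$ and $\Gamma A=0$. Applying $\mathcal L$ and the product rule gives

$$\Gamma u+\nabla\big(\Gamma n+\tfrac12|u|^2\big)=(\Gamma v_m)\nabla A^m-2\nu\,\partial_jv_m\,\partial_j\nabla A^m .$$

Wherever $\nabla A$ is invertible, Constantin's equation for the virtual velocity $v$, multiplied by $(\nabla A)^*$, says exactly that the right side equals $f$. That equation is therefore equivalent to the Navier–Stokes momentum equation with pressure $\Gamma n+\frac12|u|^2$.
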